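\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\chr}{char}

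\begin{document}

\title[Stanley-Reisner varieties and abstract automorphism groups]
{A short proof that fully exposed Stanley-Reisner varieties are determined
by their automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{\emph{Key words}: Stanley-Reisner varieties, automorphism groups,
finite $p$-groups, Demazure roots.}

\begin{abstract}
D\'iaz and Samper proved that two fully exposed simplicial complexes are
isomorphic whenever their Stanley-Reisner varieties have isomorphic
automorphism ind-groups. We give a short, self-contained proof, which replaces
the diagonal torus by its $p$-torsion subgroup for one large prime $p$ and
reduces the question to linear algebra over $\FF_p$. It needs no ind-groups, no
conjugacy of tori and no classification of derivations or roots. It also gives
more: an isomorphism of abstract groups suffices, and the algebraically closed
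ground field may have any characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

The question whether an affine variety can be recognized from its automorphism
group comes in two forms, according to whether the group is given with its
ind-group structure or only as an abstract group. For affine space, the first
form is treated in \cite{Kra17} and the second in \cite{KRvS21,CRX23}; for
toric varieties see \cite{LRU23,DLR26}. D\'iaz and Samper \cite{DS26} recently
took up the first form for a family of varieties with many irreducible
components.

To a simplicial complex $\Delta$ on $[n]:=\{1,\dots,n\}$ one attaches its
\emph{Stanley-Reisner variety}
$$
X_\Delta:=\bigcup_{F\text{ facet of }\Delta}V_F\subseteq\KK^n,
\qquad
V_F:=\{x\in\KK^n : x_j=0\text{ for all }j\notin F\}.
$$
Bruns and Gubeladze \cite{BG96} showed that $X_\Delta$ determines $\Delta$, and
M\"uller \cite{Mul95} showed that, within a certain class of complexes, so does
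the Lie algebra of vector fields on $X_\Delta$. Call $\Delta$ \emph{fully
exposed} if each facet has a codimension-one face that belongs to no other
facet. The main result of D\'iaz and Samper \cite[Theorem~4.8]{DS26} is the
following statement, under the additional assumptions that $\chr\KK=0$ and that
the isomorphism is one of ind-groups.

\begin{maintheorem}[Theorem~\ref{thm:main}]
Let $\KK$ be an algebraically closed field, and let $\Delta$, $\Delta'$ be
finite, fully exposed simplicial complexes. If $\Aut(X_\Delta)$ and
$\Aut(X_{\Delta'})$ are isomorphic as abstract groups, then
$\Delta\cong\Delta'$ and $X_\Delta\cong X_{\Delta'}$.
\end{maintheorem}

The proof in \cite{DS26}, the only earlier one known to us, extracts from the
ind-group a complete invariant of $\Delta$, its set of Demazure roots. We avoid
computing an invariant. We show only that each complex embeds in the other,
which is enough because both are finite.

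\begin{theorem*}[see Theorem~\ref{thm:embedding}]
Suppose that $\Delta$ is fully exposed and that $\Aut(X_\Delta)$ is isomorphic
to a subgroup of $\Aut(X_{\Delta'})$. Then $\Delta'$ has at least as many
vertices as $\Delta$. If it has exactly as many, then $\Delta$ is isomorphic to
a subcomplex of $\Delta'$.
\end{theorem*}

For this one-sided statement it suffices to write down a few automorphisms of
$X_\Delta$ and to see how they can act on $X_{\Delta'}$. We use the finite group
$E$ of diagonal matrices $t$ with $t^p=1$, and one group of monomial shears for
each facet. The table shows what takes the place of each step of the original
proof.

\medskip
\begin{center}
\small
\begin{tabular}{@{}p{0.5\textwidth}p{0.44\textwidth}@{}}
\toprule
\textbf{Step in \cite{DS26}} & \textbf{Replacement}\\
\midrule
Classify homogeneous locally nilpotent derivations and root subgroups
(Theorem~3.7, Proposition~3.14)
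& One explicit formula (Lemma~\ref{lem:shear})\\[4pt]
Transport algebraic subgroups; prove that $n$-dimensional tori are conjugate
(Lemma~3.13, Theorem~3.16)
& Diagonalize $E$ on one tangent space (Proposition~\ref{prop:basis})\\[4pt]
Show that a lattice isomorphism matching the roots permutes coordinates
(Proposition~4.6)
& Pick a nonzero term of a determinant (Lemma~\ref{lem:det})\\[4pt]
Rebuild the complex from its roots (Theorem~2.16)
& Compare numbers of faces\\
\bottomrule
\end{tabular}
\end{center}
\medskip

The individual tools are known. The shears are root subgroups from
\cite{DS26}, modelled on those of Demazure \cite{Dem70}. The tangent
representation at a fixed point common to all components is used for tori in
\cite[Theorem~3.16]{DS26}, following Bia{\l}ynicki-Birula \cite{BB66}. Studying
abstract isomorphisms through the $p$-torsion of a torus and its tangent
representation is a method of Kraft--Stampfli \cite{KS13} and
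Kraft--Regeta--van Santen \cite{KRvS21}. Matching vertices along a nonzero
transversal of a matrix appears in Zaare-Nahandi's approach \cite{ZN07} to the
Bruns--Gubeladze theorem. What we add is the reduction to an embedding
statement, and the observation that one generic root modulo $p$ forces a whole
facet of $\Delta$ into a facet of $\Delta'$.

Section~\ref{sec:prelim} fixes notation and proves three standard facts.
Section~\ref{sec:roots} studies the group $E$, first on $X_\Delta$ and then on
$X_{\Delta'}$. Section~\ref{sec:main} proves the two theorems and deduces a
version for arbitrary complexes after multiplication by $\AF^1$. No result of
\cite{DS26} or \cite{BG96} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and their varieties}

We work over an algebraically closed field $\KK$ of any characteristic. A
\emph{simplicial complex} $\Delta$ on $[n]$, $n\geq1$, is a family of subsets of
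$[n]$, its \emph{faces}, that contains all singletons and all subsets of its
members. The maximal faces are the \emph{facets}. The variety $X_\Delta$ carries
its reduced structure. Its irreducible components are the subspaces $V_F$ with
$F$ a facet, so $\Aut(X_\Delta)$ permutes these. Note that $X_\Delta$ contains
the standard basis vectors $\mathbf{e}_1,\dots,\mathbf{e}_n$.

\begin{definition}[{\cite{DS26}}]
A vertex $i$ of a facet $F$ is \emph{private} for $F$ if no other facet contains
$F\setminus\{i\}$. A facet with a private vertex is \emph{exposed}, and $\Delta$
is \emph{fully exposed} if all its facets are.\footnote{In
\cite[Definition~2.7]{DS26}, $F$ is exposed if there are $S\subseteq F$ and
$i\notin S$ such that each facet containing $S$ contains $i$. This is the same
condition. Such an $i$ lies in $F$, and a facet containing
$F\setminus\{i\}\supseteq S$ contains $i$, so equals $F$. Conversely, for a
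private $i$ take $S=F\setminus\{i\}$.}
\end{definition}

\subsection{Finite groups acting on affine space}

Let $p$ be a prime different from $\chr\KK$. The first lemma and its proof are
taken from Serre \cite[Theorem~1.2]{Ser09}. The second is classical; compare
\cite[Lemma~2.2]{KS13}.

\begin{lemma}\label{lem:fixed}
A finite $p$-group acting on $\AF^m$ by automorphisms has a fixed point.
\end{lemma}

\begin{proof}
Let each group element $g$ act by the polynomials $(g_1,\dots,g_m)$. If there is
no fixed point, the Nullstellensatz gives polynomials $q_{g,j}$ with
$\sum_{g,j}q_{g,j}\cdot(g_j-x_j)=1$. Let $R\subseteq\KK$ be the subring
generated by $1/p$ and the coefficients of all $g_j$ and $q_{g,j}$. Since $R$ is
finitely generated, its quotient $K$ by a maximal ideal is a finite field, and
$\chr K\neq p$. The action reduces to an action on the set $K^m$, which has no
fixed point by the identity above. Hence $p$ divides $|K|^m$, a contradiction.
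\end{proof}

\begin{lemma}\label{lem:tangent}
Let $g\in\Aut(\AF^m)$ satisfy $g^p=\id$. If $g$ fixes a point $y$ and its
differential $d_yg$ is the identity, then $g=\id$.
\end{lemma}

\begin{proof}
Take $y$ as the origin. If $g\neq\id$, then $g(x)=x+h(x)+\cdots$, where $h\neq0$
is homogeneous of degree at least $2$ and the dots are terms of higher degree.
Iterating gives $g^p(x)=x+p\,h(x)+\cdots$, which is not the identity.
\end{proof}

\subsection{Matching two bases}

\begin{lemma}\label{lem:det}
Let $a_1,\dots,a_m$ and $b_1,\dots,b_m$ be bases of a vector space over any
field. The $b_j$ can be renumbered so that, for every $j$, the coefficient of
$a_j$ in $b_j$ is nonzero.
\end{lemma}

\begin{proof}
The determinant of the change of basis is nonzero, hence so is one of the $m!$
terms in its expansion.
\end{proof}

\section{Roots modulo $p$ and the automorphism group}\label{sec:roots}

In this section $\Delta$ and $\Delta'$ are complexes on $[n]$ and $[n']$, and
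$p\neq\chr\KK$ is a prime. The group
$$
E:=\{t\in(\KK^*)^n : t_1^p=\dots=t_n^p=1\}\cong(\ZZ/p\ZZ)^n
$$
acts faithfully on $X_\Delta$ by scaling the coordinates, and we regard it as a
subgroup of $\Aut(X_\Delta)$. Its character group $\widehat E:=\Hom(E,\KK^*)$,
written additively, is an $\FF_p$-vector space with basis
$\eps_1,\dots,\eps_n$, where $\eps_j(t):=t_j$. Since $E$ and $\widehat E$ are
dual vector spaces, for $\alpha\in\widehat E$ and $B\subseteq\widehat E$ we have
\begin{equation}\label{eq:dual}
\alpha\in\Span B
\quad\Longleftrightarrow\quad
\alpha\text{ is trivial on }\bigcap_{\chi\in B}\ker\chi.
\end{equation}
We write $[t,u]:=tut^{-1}u^{-1}$.

\subsection{From private vertices to shears}

For a facet $F$ of $\Delta$ with private vertex $i$, consider the affine
subspace
$$
H_{F,i}:=\eps_i+\Span\{\eps_j : j\in F\setminus\{i\}\}\subseteq\widehat E.
$$
Up to sign, its points are reductions modulo $p$ of Demazure roots of $\Delta$.
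All we need to know about them is the following.

\begin{lemma}\label{lem:shear}
For every $\alpha\in H_{F,i}$ there is a nontrivial subgroup
$U\subseteq\Aut(X_\Delta)$ such that
\begin{equation}\label{eq:comm}
U=\{[t,u] : u\in U\}\qquad\text{for every }t\in E\text{ with }\alpha(t)\neq1.
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=\eps_i-\sum_{j\in F\setminus\{i\}}b_j\eps_j$ with integers
$1\leq b_j\leq p$, and put
$$
f(x):=\prod_{j\in F\setminus\{i\}}x_j^{b_j},
\qquad
u_s(x):=x+s\,f(x)\,\mathbf{e}_i\quad(s\in\KK).
$$
As $f$ does not involve $x_i$, we have $u_su_{s'}=u_{s+s'}$. The map $u_s$
preserves $V_F$ and is nontrivial on it when $s\neq0$. Any other facet omits
some $j\in F\setminus\{i\}$, so on its component $f$ vanishes and $u_s$ is the
identity. Thus $U:=\{u_s : s\in\KK\}$ is a nontrivial subgroup of
$\Aut(X_\Delta)$. For $t\in E$,
$$
tu_st^{-1}(x)=x+s\,t_i\,f(t)^{-1}f(x)\,\mathbf{e}_i=u_{\alpha(t)s}(x).
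$$
Hence $[t,u_s]=u_{(\alpha(t)-1)s}$, which gives \eqref{eq:comm}.
\end{proof}

\subsection{Actions on a second variety}

We now let $E$ act on $X_{\Delta'}$ by arbitrary automorphisms. We do not need
to linearize the action, only to find elements that act trivially on a given
component.

\begin{proposition}\label{prop:basis}
Suppose that $E$ acts faithfully on $X_{\Delta'}$ and maps each component to
itself. Then $n\leq n'$. If $n=n'$, there is a basis $\chi_1,\dots,\chi_n$ of
$\widehat E$ such that, for each facet $F'$ of $\Delta'$, the subgroup
$\bigcap_{j\in F'}\ker\chi_j$ acts trivially on $V_{F'}$.
\end{proposition}

\begin{proof}
The intersection of all components is a linear subspace of $\KK^{n'}$ and is
$E$-stable, so it contains a fixed point $y$ by Lemma~\ref{lem:fixed}. The
Zariski tangent space $T_yX_{\Delta'}\subseteq\KK^{n'}$ contains
$T_yV_{F'}=V_{F'}$ for every facet $F'$, so it is all of $\KK^{n'}$. Taking
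differentials at $y$ therefore gives a linear representation $\rho$ of $E$ on
$\KK^{n'}$ that preserves each $V_{F'}$. By Lemma~\ref{lem:tangent},
\begin{equation}\label{eq:trivial}
\rho(t)|_{V_{F'}}=\id
\quad\Longrightarrow\quad
t\text{ acts trivially on the component }V_{F'}.
\end{equation}
In particular $\rho$ is faithful.

As $E$ is abelian and $p\neq\chr\KK$, there is a basis $v_1,\dots,v_{n'}$ of
eigenvectors for $\rho$, with characters $\chi_1,\dots,\chi_{n'}$. By
Lemma~\ref{lem:det} we may number it so that the $j$-th coordinate of $v_j$ is
nonzero for every $j$. The $\chi_j$ have trivial common kernel, so they span
$\widehat E$ by \eqref{eq:dual}. Hence $n\leq n'$.

If $n=n'$, the $\chi_j$ form a basis. They are then pairwise distinct, so the
subrepresentation $V_{F'}$ is spanned by those $v_j$ that it contains. By our
numbering, $v_j\in V_{F'}$ forces $j\in F'$. So if $\chi_j(t)=1$ for all
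$j\in F'$, then $\rho(t)|_{V_{F'}}=\id$, and \eqref{eq:trivial} applies.
\end{proof}

\section{The embedding and characterization theorems}\label{sec:main}

We first prove the embedding statement, in a form that assumes nothing about
either complex.

\begin{theorem}\label{thm:embedding}
Let $\Delta$ and $\Delta'$ be simplicial complexes on $[n]$ and $[n']$, and let
$\theta\colon\Aut(X_\Delta)\to\Aut(X_{\Delta'})$ be an injective homomorphism of
abstract groups. Then $n\leq n'$. If $n=n'$, there is a permutation $\sigma$ of
$[n]$ such that $\sigma(F)\in\Delta'$ for every exposed facet $F$ of $\Delta$.
\end{theorem}

\begin{proof}
Let $\Aut(X_\Delta)$ act on $X_{\Delta'}$ through $\theta$. Choose a prime $p$
larger than $n$, than $\chr\KK$ and than the number of facets of $\Delta'$. A
$p$-group acts trivially on any set with fewer than $p$ elements, so $E$ maps
each component of $X_{\Delta'}$ to itself. Proposition~\ref{prop:basis} gives
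$n\leq n'$.

Assume $n=n'$. Let $\chi_1,\dots,\chi_n$ be the basis from that proposition, and
let $c_j\colon\widehat E\to\FF_p$ be the coefficient of $\chi_j$. Renumbering
the vertices of $\Delta$ just permutes the $\eps_j$, so by Lemma~\ref{lem:det}
we may assume that
$$
c_j(\eps_j)\neq0\qquad\text{for all }j\in[n].
$$
With this numbering, let $F$ be a facet of $\Delta$ with a private vertex $i$.
We show that $F\in\Delta'$.

We first choose a generic point of $H:=H_{F,i}$. For $j\in F$, the linear span
of $H$ contains $\eps_j$, so $c_j$ does not vanish identically on $H$. Since $H$
is an affine space over $\FF_p$, it follows that $c_j$ has at most $|H|/p$ zeros
on $H$. As $|F|<p$, there is $\alpha\in H$ with
\begin{equation}\label{eq:generic}
c_j(\alpha)\neq0\qquad\text{for all }j\in F.
\end{equation}

Let $U$ be the group attached to $\alpha$ by Lemma~\ref{lem:shear}. Since
$\alpha\neq0$, \eqref{eq:comm} shows that $U$ consists of commutators $[t,u]$
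with $t\in E$. As $E$ permutes the components of $X_{\Delta'}$ trivially, so
does $U$. Because $\theta$ is injective, $U$ acts nontrivially on some component
$V_{F'}$.

Now let $t\in\bigcap_{j\in F'}\ker\chi_j$. Then $t$ acts trivially on $V_{F'}$,
and hence so does $[t,u]$ for every $u\in U$. These commutators therefore do not
exhaust $U$, and \eqref{eq:comm} gives $\alpha(t)=1$. By \eqref{eq:dual},
$\alpha\in\Span\{\chi_j : j\in F'\}$. Comparing with \eqref{eq:generic}, we get
$F\subseteq F'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Delta$ on $[n]$ and $\Delta'$ on $[n']$ be fully exposed, and suppose that
$\Aut(X_\Delta)\cong\Aut(X_{\Delta'})$ as abstract groups. Then $n=n'$, and some
permutation of $[n]$ carries $\Delta$ onto $\Delta'$. The same permutation of
coordinates carries $X_\Delta$ onto $X_{\Delta'}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:embedding} to the isomorphism and to its inverse. We
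obtain $n=n'$ and, all facets being exposed, permutations $\sigma,\sigma'$ with
$\sigma(\Delta)\subseteq\Delta'$ and $\sigma'(\Delta')\subseteq\Delta$. So the
two complexes have equally many faces, and $\sigma(\Delta)=\Delta'$. The last
assertion follows from the definition of $X_\Delta$.
\end{proof}

\begin{remark}[Comparison with the theorem of D\'iaz and Samper]
An isomorphism of ind-groups is in particular a group isomorphism, so
Theorem~\ref{thm:main} contains \cite[Theorem~4.8]{DS26}. Our argument bypasses,
and does not reprove, their classification of root subgroups and their conjugacy
theorem for tori, which are of independent interest. Some hypothesis on the
complexes is necessary: by \cite[Proposition~3.18]{DS26}, in characteristic zero
a path on five vertices gives the same group as a path on four vertices together
with an isolated vertex.
\end{remark}

As in \cite[Corollary~4.12]{DS26}, taking cones yields a statement about all
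complexes. It now holds for abstract groups.

\begin{corollary}
Let $\Delta$ and $\Delta'$ be any finite simplicial complexes. If
$\Aut(X_\Delta\times\AF^1)$ and $\Aut(X_{\Delta'}\times\AF^1)$ are isomorphic as
abstract groups, then $\Delta\cong\Delta'$.
\end{corollary}

\begin{proof}
Let $\Delta\ast v$ be the complex obtained by adding a new vertex $v$ to every
facet of $\Delta$. Then $X_{\Delta\ast v}=X_\Delta\times\AF^1$, and $v$ is
private for every facet. So Theorem~\ref{thm:main} gives an isomorphism
$\Delta\ast v\to\Delta'\ast v'$. Both $v'$ and the image of $v$ lie in all
facets of $\Delta'\ast v'$, so exchanging them is an automorphism of that
complex. We may thus assume that $v$ is sent to $v'$. Restricting to the
remaining vertices gives $\Delta\cong\Delta'$.
\end{proof}

\end{document}
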